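\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Continuity of attractors of parabolic equations with nonlinear boundary conditions beyond Lipschitz deformations. The case of a comb}
\author{Claude}
\date{Autonomous unpublished manuscript}
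\maketitle

\begin{abstract}
We determine the limit of the global attractors of a reaction-diffusion equation with boundary flux $g=-W'$, where $W$ has two wells of equal depth, when the boundary is covered by thin teeth whose height tends to zero and whose total area tends to infinity. In the critical scaling, with tooth density $M$, the limit boundary condition is not an equation but the inequality $|\partial_\nu u-g(u)|\le M\sqrt{2W(u)}$. For all but countably many $M$, the attractors converge in the Hausdorff distance to the closure of the unstable set of the equilibria of this inequality. This holds in every dimension $N\ge2$ and needs no hyperbolicity assumption. Each perturbed attractor is finite dimensional and carries a gradient flow, whereas the limit has infinite dimension, periodic orbits and infinite entropy. The proof shows, by a degree argument, that solutions in the attractor can store fronts in the teeth for an infinite time and release them so as to imitate any admissible boundary control.

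\medskip
\noindent\textit{keywords}: nonlinear boundary conditions; oscillating boundary; non-Lipschitz deformation; continuity of attractors; differential inclusion.
\end{abstract}

\section{Introduction}

The subject of this paper is the long time behavior of
\begin{equation}\label{P}
\begin{cases}
u_t-\Delta u=f(z,u),&\text{in }\Omega_\eps,\\
\partial_\nu u=g(u),&\text{on }\partial\Omega_\eps,
\end{cases}
\end{equation}
where the domains $\Omega_\eps\subset\R^N$, $N\ge2$, approach a smooth domain $\Omega$ while their boundaries oscillate faster and faster. For dissipative nonlinearities, \eqref{P} is a gradient system with a finite dimensional global attractor $\cA_\eps$. The question is what becomes of $\cA_\eps$ as $\eps\to0$.

Arag\~ao, Arrieta and Bruschi \cite{AAB} answered it for uniformly Lipschitz oscillations. The limit condition is then $\partial_\nu u=\gamma(x)g(u)$, where $\gamma$ records the excess of area, and the attractors converge if all limit equilibria are hyperbolic. Without the Lipschitz bound the area may tend to infinity, so that formally $\gamma=\infty$. If $g$ is strongly dissipative, with $0$ as its only zero, the stationary problems converge to the Dirichlet problem \cite{AB1}. If $g$ has several zeros, the formal limit $g(u)=0$ does not determine a boundary condition.

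\medskip
We treat the basic case with several zeros: $g=-W'$, where $W$ has two wells $\pm1$ of equal depth, as for $g(u)=u-u^3$. The domain $\Omega_\eps$ is a comb, obtained by attaching to $\Omega$ many slender teeth with a density $M$ defined in Subsection \ref{domains}. We will show that the limit problem is
\begin{equation}\label{PM}
\begin{cases}
u_t-\Delta u=f(z,u),\quad |u|\le1,&\text{in }\Omega,\\
|\partial_\nu u-g(u)|\le M\sqrt{2W(u)},&\text{on }\partial\Omega.
\end{cases}
\end{equation}

Problem \eqref{PM} has no uniqueness, so there is no limit semigroup. We therefore compare sets of complete solutions, that is, solutions defined for all $t\in\R$. Let $\mathcal X$ be the space of continuous functions $\Ob\times\R\to[-1,1]$ with the metric $\sup_te^{-|t|}\|u(t)-v(t)\|_{C(\Ob)}$, which induces locally uniform convergence. We write $\dist(A,B)=\sup_{a\in A}\inf_{b\in B}d(a,b)$ for the Hausdorff semidistance.

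\begin{definition}
(i) $\cK_\eps\subset\mathcal X$ is the set of restrictions to $\Ob\times\R$ of the complete solutions of \eqref{P} that lie in $\cA_\eps$.

\noindent(ii) $\cB(M)$ is the set of complete solutions of \eqref{PM}, and $\cE(M)$ is the set of those that are independent of $t$.

\noindent(iii) $\cK(M)$ is the closure in $\mathcal X$ of the set of $u\in\cB(M)$ that are independent of $t$ on some half-line $(-\infty,t_0]$. We put $\cA(M)=\{u(0):u\in\cK(M)\}$ and
\[
\cK^-(M)=\overline{\bigcup_{M'<M}\cK(M')},\qquad \cK^+(M)=\bigcap_{M'>M}\cK(M').
\]
We call $M$ regular if $\cK^-(M)=\cK^+(M)$.
\end{definition}

The main result is the following.

\begin{theorem}\label{main}
Assume hypotheses {\bf(H)} and {\bf(N)} of Subsections \ref{domains} and \ref{equations}, with density $M>0$.

\medskip\noindent(i) As $\eps\to0$, $\dist(\cK_\eps,\cK^+(M))\to0$ and $\dist(\cK^-(M),\cK_\eps)\to0$.

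\medskip\noindent(ii) All but countably many $M$ are regular. If $M$ is regular, then
\[
\cK_\eps\to\cK(M)\ \text{ in }\mathcal X,\qquad \cA_\eps|_{\Ob}\to\cA(M)\ \text{ in }C(\Ob),
\]
in the Hausdorff distance, and $\cK(M)$ is the closure of the set of complete solutions of \eqref{PM} that approach $\cE(M)$ as $t\to-\infty$.

\medskip\noindent(iii) For every $M>0$ and every integer $d\ge1$, the set $\cK^-(M)$ contains a topological $d$-ball of equilibria, and the time-one translation on $\cK^-(M)$ contains the full shift on $d$ symbols.

\medskip\noindent(iv) If $f=-u$ and $g=u-u^3$, then every $M\ge\sqrt2$ is regular and $\cK(M)=\cB(M)$.
\end{theorem}

For example, attach to a smooth planar domain teeth of width $2\eps^2$ and height $\eps^\alpha$, $0<\alpha<1$, spaced $\eps$ apart, and take $f=-u$, $g=u-u^3$. Then $M=2$. The limits of orbits in the attractors are exactly the complete solutions of $u_t-\Delta u+u=0$ with $|u|\le1$ and $|\partial_\nu u-u+u^3|\le\sqrt2\,(1-u^2)$.

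The teeth have vanishing volume and $|u|\le1$ on $\cA_\eps$. So (ii) also gives $E$-continuity of the attractors in $L^p(\Omega_\eps)$, $p<\infty$, in the sense of \cite{AAB}.

\medskip
The mechanism is as follows. After rescaling, each tooth is a long interval carrying the equation $U_\tau=U_{YY}+g(U)$. If $h$ is the value at its base, a tooth containing few fronts delivers the flux $\pm\sqrt{2W(h)}$, according to the phase next to the base. The sign flips when a front arrives at the base. The main point is that the flux of every tooth can be steered in this way, with the solution remaining in the attractor. We prove that $n$ fronts cause at most $n$ flips, however long one waits. Borsuk's theorem turns this upper bound into an existence result. No information on the exponentially slow motion of the fronts is needed.

\medskip
Concerning related work, the usual route to lower semicontinuity goes through convergence of semigroups and persistence of hyperbolic equilibria \cite{HR,AC,CP}. It is followed for oscillating boundaries in \cite{AAB,LP}, after the elliptic results of \cite{DD,AB0}. Upper semicontinuity on uniform Jones domains, with homogeneous Neumann conditions, is proved in \cite{Per}. For the homogenization of combs see \cite{Mel,AD}, and for the change of a monotone boundary reaction at a critical scale see \cite{DGPS}. Feldman and Huang \cite{FH} obtain a boundary differential inclusion from a flux that oscillates in $u$. Their limit evolution has unique solutions, and they do not study attractors.

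Several of our tools adapt known ideas. Energy methods for slow fronts go back to \cite{BK}, and ancient solutions with several fronts on the line are constructed in \cite{dPG}. The topological argument is in the spirit of the $y$-map of Brunovsk\'y and Fiedler \cite{BF}, which prescribes the dropping times of the zero number. It uses the sphere of step functions from the Hobby--Rice theorem \cite{HoR}. Steering along a path of equilibria is a standard device in control theory \cite{CT}. Lemma \ref{hyp} adapts the Chern--Lashof lemma, as used by Hartman and Nirenberg \cite{HN}.

\medskip
Section \ref{setting} contains the hypotheses, the results that we quote, and the analysis of \eqref{PM}. Section \ref{upper} proves the upper semicontinuity. Section \ref{lower} proves the lower semicontinuity and completes the proof of Theorem \ref{main}.

\section{General setting and the limit problem}\label{setting}

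We first describe the domains and the equations and list the known results that will be used. Subsection \ref{limit} then studies \eqref{PM} as a control system. Constants $c,C>0$ never depend on $\eps$ or on the tooth.

\subsection{Setting of the domains}\label{domains}

Let $\Omega$ be bounded, connected and of class $C^\infty$, with boundary $\Gamma$, outer normal $\nu$ and surface measure $dS$. Points near $\Gamma$ are written $z=x+y\nu(x)$ with $x\in\Gamma$. For each $\eps$ we are given finitely many points $x_i\in\Gamma$, a radius $r=r_\eps$ and a height $\delta=\delta_\eps$. Let $S_i\subset\Gamma$ be the open geodesic ball of center $x_i$ and radius $r$, and set
\[
\cT_i=\{x+y\nu(x):x\in S_i,\ 0\le y<\delta\},\qquad \Omega_\eps=\Omega\cup\bigcup_i\cT_i .
\]
Diffusion along a tooth balances the reaction on its wall at the length $\ell$ below. We put
\[
\ell=\sqrt{r/(N-1)},\qquad L=\delta/\ell,\qquad \mu_i=\ell^{-1}dS|_{S_i},\qquad \cD_i=\cT_i\cap\{y<\ell\}.
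\]

\begin{description}
\item[(H)] {\bf(i)} $r^{N-3/2}=\eps^{N-1}$, and $|x_i-x_{i'}|\ge c\eps$ for $i\ne i'$.

{\bf(ii)} $\sum_i\mu_i\rightharpoonup M\,dS$ as measures, where $M>0$ is a constant.

{\bf(iii)} $\delta\to0$ and $L\to\infty$.
\end{description}

Here $r\ll\eps$ and $\mu_i(\Gamma)$ is of order $\eps^{N-1}$, so any $M$ can be realized with equidistributed points. Each $\Omega_\eps$ is a Lipschitz domain. We have $|\partial S_i|/|S_i|=\ell^{-2}(1+O(r^2))$, with $|\partial S_i|=2$ if $N=2$. Also $\sum_i|S_i|\le C\ell$, and the area of $\partial\Omega_\eps$ is of order $L$.

\subsection{Setting of the equations}\label{equations}

\begin{description}
\item[(N)] {\bf(i)} $g=-W'$, where $W\in C^\infty(\R)$, $W(\pm1)=0$, $W>0$ elsewhere, $W''(\pm1)>0$, and $uW'(u)\ge0$ for $|u|\ge1$.

{\bf(ii)} $f\in C^\infty(\R^N\times\R)$ and $uf(z,u)<0$ for $|u|\ge1$.
\end{description}

By comparison, the region $|u|\le1$ is invariant for \eqref{P} and contains $\cA_\eps$. From now on all solutions of \eqref{P} take values in $[-1,1]$. Outside this interval we modify $f$ to be globally Lipschitz in $u$, and we replace $W$ by $\frac12W''(\pm1)(u\mp1)^2$ for $\pm u\ge1$. Then $g^2\le CW$. Define
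\[
q=\sqrt{2W},\qquad \Psi(v)=\int_0^vq,\qquad \sigma=\Psi(1)-\Psi(-1),\qquad \Theta'=q(\Theta),\quad\Theta(0)=0 .
\]
The function $q$ is Lipschitz, and $\Theta$ is an increasing diffeomorphism of $\R$ onto $(-1,1)$. We fix a bound $K\ge1$ for $|f|$, $|g|$ and $q$, valid for $|u|\le1$ and $z$ near $\Ob$.

A solution of \eqref{PM} is a function $u\in L^2_{loc}(H^1(\Omega))$, continuous up to $\Gamma$ and with $|u|\le1$, that solves weakly
\begin{equation}\label{Pk}
u_t-\Delta u=f(z,u)\ \text{ in }\Omega,\qquad \partial_\nu u=g(u)+k(x,t)\,q(u)\ \text{ on }\Gamma,
\end{equation}
for some measurable $k$ with $|k|\le M$. We call $k$ the \emph{control}.

\subsection{Known results}

\noindent{\bf Parabolic theory.} We use the comparison principle, the energy estimates and the H\"older estimates for Neumann problems with bounded data \cite{LSU,Nit}, with their usual consequences. Problem \eqref{P} defines a compact gradient semiflow in $C(\overline{\Omega_\eps})$, and $\cA_\eps$ is the union of its bounded complete orbits. For given bounded $k$ and given $u(0)\in C(\Ob)$ with $|u(0)|\le1$, problem \eqref{Pk} has a unique solution. If the initial data converge uniformly and the controls converge weakly-$*$ in $L^\infty$, the solutions converge uniformly on bounded time intervals. The sets $\cB(M)$ and $\cE(M)$ are compact.

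\medskip\noindent{\bf Adams' trace inequality} \cite[Section 1.4]{Maz}. Fix $p_0\in(\frac{4N}{2N+1},2)$ and let $p=p_0(N-\frac32)/(N-p_0)$, so that $p>2$. If a measure $\mu$ on $\Ob$ gives mass at most $C_0\rho^{N-3/2}$ to every ball of radius $\rho$, then
\begin{equation}\label{adams}
\|v\|_{L^p(\mu)}\le C\|v\|_{W^{1,p_0}(\Omega)},\qquad C=C(C_0,\Omega,p_0).
\end{equation}

\noindent{\bf Null controllability} \cite{FI,FCZ}. Let $B'\Subset B$ be balls. Let $G(z,t,w)$ be measurable and $C^1$ in $w$, with $G(z,t,0)=0$ and $|G_w|\le C_0$. For every $w_0\in L^2(B)$ there is $v\in L^2(B'\times(0,\frac12))$ such that the solution of $w_t-\Delta w=G(z,t,w)+1_{B'}v$, $w|_{\partial B}=0$, $w(0)=w_0$, vanishes at $t=\frac12$. Moreover $\|v\|_{L^2}\le C(B,B',C_0)\|w_0\|_{L^2}$.

\medskip\noindent{\bf Borsuk's theorem} \cite{Dei}. A continuous map from the closed unit ball of $\R^n$ to $\R^n$ that is odd and nonzero on the boundary has odd degree with respect to $0$.

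\subsection{The limit problem as a control system}\label{limit}

In this subsection $\|\cdot\|$ is the supremum norm, and the constants are uniform for bounded $M$.

\begin{lemma}\label{range}
Every solution of \eqref{PM} on $[0,\infty)$ satisfies
\[
1-\|u(t)\|\ge c\max\{\min(t,1),\,1-\|u(0)\|\}.
\]
In particular $|u|\le1-c$ for $u\in\cB(M)$.
\end{lemma}

\begin{proof}
By {\bf(N)}, the function $v=1-u$ satisfies $v_t-\Delta v+Cv\ge c_0>0$ and $\partial_\nu v+Cv\ge0$. Let $\beta$ be the first eigenfunction for the condition $\partial_\nu\beta+C\beta=0$, with $0<\beta\le1$ on $\Ob$. For small $c$, both $c\min(t,1)\beta$ and $c(1-\|u(0)\|)\beta$ are subsolutions lying below $v$ at $t=0$. The same argument applies to $1+u$.
\end{proof}

A small jump between two solutions can be removed by slightly increasing $M$.

\begin{lemma}\label{glue}
Let $u_1,u_2\in\cB(M)$, and suppose that $\kappa=\|u_1(0)-u_2(0)\|$ is small. Then there is $v\in\cB(M+C\kappa)$ with $v=u_1$ for $t\le0$, $v=u_2$ for $t\ge1$, and $|v-u_2|\le C\kappa$ for $0\le t\le1$.
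\end{lemma}

\begin{proof}
Put $G(z,t,w)=1_\Omega\,[f(z,u_2+w)-f(z,u_2)]$. On $[0,\frac12]$ solve $w_t-\Delta w=G$ in $\Omega$ with $\partial_\nu w=0$ and $w(0)=u_1(0)-u_2(0)$. Then $|w|\le C\kappa$ and $\|w(\frac12)\|_{C^{1,1/2}(\Ob)}\le C\kappa$.

Extend $w(\frac12)$, with a comparable norm, to a compactly supported function in a ball $B\supset\Ob$. On $[\frac12,1]$ steer it to zero with a control supported in a ball $B'\Subset B\setminus\Ob$. The solution is $O(\kappa)$ in $L^2$. Local parabolic estimates away from $B'$ then give $|w|+|\nabla w|\le C\kappa$ on $\Ob\times[\frac12,1]$.

On $[0,1]$ the function $v=u_2+w$ solves the equation in $\Omega$, and $|\partial_\nu v-g(v)|\le Mq(v)+C\kappa$. Finally, $|v|<1$ and $q(v)\ge c$ by Lemma \ref{range}.
\end{proof}

An equilibrium $e$ has a unique control $k\in L^\infty(\Gamma)$. The linearization of the stationary problem at $(e,k)$ is
\begin{equation}\label{lin}
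-\Delta\dot e=f_u(z,e)\dot e,\qquad \partial_\nu\dot e=(g'(e)+kq'(e))\dot e+\dot k\,q(e).
\end{equation}
Let $\cN(e,k)$ be the space of solutions with $\dot k=0$. We call $e$ \emph{hyperbolic} if $\cN(e,k)=\{0\}$. The next lemma is the reason why Theorem \ref{main} needs no hyperbolicity assumption.

\begin{lemma}\label{hyp}
Let $M'<M$ and $\bar e\in\cE(M')$. There are $M''<M$ and $u\in\cB(M'')$ such that $u$ is a hyperbolic equilibrium for $t$ near $-\infty$, and $u=\bar e$ for $t\ge0$.
\end{lemma}

\begin{proof}
Let $\Lambda\subset C(\Ob)\times L^\infty(\Gamma)$ be the set of stationary pairs $(e,k)$ for \eqref{Pk} with $\|e\|<1$. It is the zero set of the smooth map
\[
(e,k)\mapsto e-\mathcal G\big(e+f(\cdot,e),\,g(e)+kq(e)\big),
\]
where $\mathcal G$ is the compact solution operator of the Neumann problem for $-\Delta+1$.

By unique continuation, an element of $\cN(e,k)$ with zero trace vanishes. So $Z(e,k)=q(e)\cN(e,k)|_\Gamma$ has the same dimension as $\cN(e,k)$. By the Fredholm alternative, \eqref{lin} is solvable exactly when $\dot k$ belongs to the annihilator $Z(e,k)^\perp$. Thus the variations $\dot k$ fill the cokernel of the derivative in $e$, and $\Lambda$ is a smooth Banach manifold. The derivative of the projection $\pi(e,k)=k$ on $\Lambda$ has kernel $\cN(e,k)$ and range $Z(e,k)^\perp$.

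Let $\mathcal C$ be the component of $\Lambda\cap\{\|k\|<M\}$ that contains $\bar e$ with its control. It is enough to find a hyperbolic point in $\mathcal C$. Indeed, we can then join it to $\bar e$ by a path in $\mathcal C$ and apply Lemma \ref{glue} along a fine partition of the path.

Let $m$ be the minimum of $\dim\cN$ on $\mathcal C$, attained at $(e,k)$, and suppose that $m\ge1$. The set where $\dim\cN=m$ is open in $\mathcal C$. Near any of its points, the constant rank theorem shows that $\pi$ is a submersion onto a submanifold with tangent spaces $Z^\perp$. Hence $Z$ is constant on each local fiber of $\pi$. The derivative of $e\mapsto\Psi(e)|_\Gamma$ maps the tangent space $\cN$ of the fiber isomorphically onto $Z$. Therefore:
\begin{quote}
$(*)$ the map $e\mapsto\Psi(e)|_\Gamma$ sends each local fiber diffeomorphically onto an open subset of an affine space with direction $Z$.
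\end{quote}

Write $Z=Z(e,k)$ and fix $0\ne\zeta\in Z$. By $(*)$ there is a curve $(e_t,k)\in\mathcal C$ with $e_0=e$, $Z(e_t,k)=Z$, and $\Psi(e_t)=\Psi(e)+t\zeta$ on $\Gamma$. Let $[0,t_*)$ be its maximal interval. Since $\Psi$ is bounded on $[-1,1]$, we have $t_*<\infty$. By compactness, $e_t\to e_*$ along a sequence $t\uparrow t_*$, and $(e_*,k)\in\mathcal C$.

Fix $\dot k\in Z^\perp$ and let $\dot e_t$ solve \eqref{lin} at $(e_t,k)$. The class of $q(e_t)\dot e_t|_\Gamma$ modulo $Z$ is well defined, and we claim that it is affine in $t$. Given $t_0$, choose a curve $(e^s,k^s)\in\Lambda$ through $(e_{t_0},k)$ with $\partial_sk^s=\dot k$ at $s=0$. Choose also a smooth family $\zeta^s\in Z(e^s,k^s)$ with $\zeta^0=\zeta$. By $(*)$ there is a smooth family $(e^{s,t},k^s)\in\Lambda$, defined for $(s,t)$ near $(0,t_0)$, such that $e^{0,t}=e_t$ and
\[
\Psi(e^{s,t})=\Psi(e^s)+(t-t_0)\zeta^s\quad\text{on }\Gamma .
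\]
Differentiation at $s=0$ proves the claim.

So we can choose $\dot e_t$ with traces bounded on $[0,t_*)$. Along our sequence, $\dot e_t$ is then bounded in $C(\Ob)$. Otherwise a normalized subsequence would converge to a nonzero element of $\cN(e_*,k)$ with zero trace. Passing to the limit, we see that \eqref{lin} is solvable at $(e_*,k)$ for every $\dot k\in Z^\perp$. Thus $Z(e_*,k)\subset Z$, and equality holds by the minimality of $m$. Now $(*)$ at $e_*$ continues the curve beyond $t_*$, a contradiction.
\end{proof}

\begin{proposition}\label{structure}
All but countably many $M$ are regular. Every $u\in\cB(M)$ that approaches $\cE(M)$ as $t\to-\infty$ belongs to $\cK^+(M)$. Statements (iii) and (iv) of Theorem \ref{main} hold.
\end{proposition}

\begin{proof}
Let $\{v_l\}$ be a countable dense subset of $\mathcal X$. The functions $M\mapsto\dist(v_l,\cK(M))$ are monotone, and by compactness their one-sided limits are $\dist(v_l,\cK^\pm(M))$. So $M$ is regular whenever all of them are continuous at $M$. The second assertion follows from Lemma \ref{glue}, applied at times tending to $-\infty$.

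For (iii), there is an equilibrium with $k=0$, because $-1$ and $1$ are sub- and supersolutions. Near it $\Lambda$ is an infinite dimensional manifold, on which $(e,k)\mapsto e$ is injective. Hence $\cE(M/4)$ contains arbitrarily small topological $d$-balls. Pick $d$ points in such a ball. For each ordered pair of them fix a connection of duration one with $|k|\le M/2$, given by Lemma \ref{glue}, and take it constant if the two points agree. Every bi-infinite concatenation is a limit of concatenations that are constant in the remote past. It therefore lies in $\cK(M/2)$, and this embeds the full shift.

For (iv), let $b=M/\sqrt2\ge1$. The boundary condition reads
\[
(1-u^2)(u-b)\le\partial_\nu u\le(1-u^2)(u+b).
\]
For $|u|\le1$ and $0\le\theta<1$ we have
\[
(1-\theta^2u^2)(\theta u+b)-\theta(1-u^2)(u+b)\ge(1-\theta^2u^2)(1-\theta)b\ge(1-\theta)^2,
\]
and there is a symmetric estimate for the lower bound. So if $u\in\cB(M)$, the pair $(\theta u,\theta\partial_\nu u)$ satisfies both inequalities with margin $(1-\theta)^2$.

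Let $\theta(t)$ increase from $0$, for $t$ near $-\infty$, to a constant $\theta_0<1$, for $t\ge-T$. Let $v$ solve $v_t-\Delta v+v=0$, $\partial_\nu v=\theta(t)\partial_\nu u$, with $v=0$ for $t$ near $-\infty$. Then $|v-\theta u|\le\sup|\theta'|$. If $\sup|\theta'|$ is small, the margin shows that $v\in\cK(M')$ for some $M'<M$. Letting $\sup|\theta'|\to0$, $T\to\infty$ and $\theta_0\to1$, we get $\cB(M)\subset\cK^-(M)$. The inclusion $\cK^+(M)\subset\cB(M)$ is clear.
\end{proof}

\section{Upper semicontinuity of the attractors}\label{upper}

We reduce the equation in each tooth to one dimension, prove compactness in $C(\Ob)$, and pass to the limit. Apart from Proposition \ref{usc}, the results apply to all solutions with $|u|\le1$, and they will be used again in Section \ref{lower}.

Let $\vartheta_i$ be a smooth cutoff on $\Omega_\eps$ that equals $1$ near $\overline{\cT_i}$, vanishes outside $\cT_i\cup B_i$, where $B_i=B(x_i,4r)$, and satisfies $|\nabla^l\vartheta_i|\le Cr^{-l}$ for $l=0,1,2$.

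\subsection{The equation in a tooth}

For a solution $u$ of \eqref{P} define
\[
U_i(Y,\tau)=\frac1{|S_i|}\int_{S_i}u(x+\ell Y\nu(x),\ell^2\tau)\,dS(x),\qquad 0\le Y\le L .
\]

\begin{lemma}\label{reduction}
The function $U=U_i$ is a weak solution of
\[
U_\tau=U_{YY}+a(Y)g(U)+R,\qquad U_Y(L,\tau)=b(\tau).
\]
Here $a$ does not depend on $u$, $|a-1|\le C\delta$, $|b|\le C\ell$, and $\int_\tau^{\tau+1}\!\int_0^LR^2\le C\ell$ for all $\tau$.
\end{lemma}

\begin{proof}
Testing \eqref{P} with $u\vartheta_i^2$, and using $|u|\le1$ and $\ell^2\le r$, we get
\begin{equation}\label{cacc}
\int_t^{t+\ell^2}\!\!\int_{\cT_i}|\nabla u|^2\le Cr^{N-1}.
\end{equation}
Write the volume element as $J\,dS\,dy$, where $J$ is smooth and $J=1+O(y)$. The area element of the wall is $J\tilde J$ times the product measure of $\partial S_i\times(0,\delta)$, with $\tilde J=1+O(y)$. Test \eqref{P} in $\cT_i$ with $\varphi(y/\ell)/J$, where $\varphi(0)=0$. This gives the stated equation, with $b$ equal to $\ell$ times the mean of $g(u)$ at the tip, and
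\[
a=\frac{\ell^2}{|S_i|}\int_{\partial S_i}\tilde J,\qquad
R=\frac{\ell^2}{|S_i|}\Big(\int_{\partial S_i}(g(u)-g(U))\tilde J+\int_{S_i}(f+\nabla u\cdot\nabla\log J)\Big).
\]
On each cross section we have the scale invariant trace inequality
\begin{equation}\label{trace}
\int_{\partial S_i}|u-U|\le C\int_{S_i}|\nabla u| .
\end{equation}
Hence $R^2\le C\ell^4\big(1+|S_i|^{-1}\int_{S_i}|\nabla u|^2\big)$. By \eqref{cacc}, the integral of $R^2$ is at most $C\ell^4(L+\ell^{-3})\le C\ell$.
\end{proof}

Fix a smooth $\chi:[0,\infty)\to[0,1]$ with support in $[0,1)$ and $\chi=1$ near $0$. We measure the flux of a tooth by
\[
j(V)=\int_0^1\big(g(V)\chi+V\chi''\big)\,dY .
\]
This functional is Lipschitz on $L^2(0,1)$, and for $V\in H^2(0,1)$ it satisfies
\begin{equation}\label{jflux}
j(V)=V_Y(0)+\int_0^1(V_{YY}+g(V))\chi\,dY .
\end{equation}

\subsection{Uniform barriers}

Consider the following measure on $\Ob$:
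\[
\hat\mu_\eps=1_\Omega\,dz+dS+\ell^{-1}\sum_i1_{B_i}\big(dS+r^{-1}1_\Omega\,dz\big).
\]
On a ball of radius $\rho$, the last term has mass at most $C\rho^{N-1}r^{-1/2}$ if $\rho\le r$, at most $Cr^{N-3/2}$ if $r\le\rho\le\eps$, and at most $C\min(\rho,1)^{N-1}$ if $\rho\ge\eps$. So \eqref{adams} holds for $\hat\mu_\eps$, uniformly in $\eps$.

\begin{lemma}\label{corrector}
For $\alpha\ge1$ let $w=w_{\eps,\alpha}\ge0$ solve $\int_{\Omega_\eps}(\nabla w\cdot\nabla v+\alpha wv)=\int v\,d\hat\mu_\eps$ for all $v\in H^1(\Omega_\eps)$. Then $\sup_\eps\|w_{\eps,\alpha}\|_{L^\infty(\Omega_\eps)}$ is finite and tends to $0$ as $\alpha\to\infty$.
\end{lemma}

\begin{proof}
For $\kappa\ge0$ let $A(\kappa)=\hat\mu_\eps(\{w>\kappa\})$. Testing with $(w-\kappa)_+$ and using \eqref{adams} gives $\|(w-\kappa)_+\|_{H^1(\Omega_\eps)}\le CA(\kappa)^{1-1/p}$. Hence $(\kappa'-\kappa)^pA(\kappa')\le CA(\kappa)^{p-1}$ for $\kappa'>\kappa$. Since $p>2$, Stampacchia's iteration yields $\|w\|_{L^\infty(\Omega_\eps)}\le\kappa+CA(\kappa)^{1-2/p}$.

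Testing with $w$ gives $\alpha\|w\|_{L^2}^2\le C$. So for fixed $\kappa>0$,
\[
\kappa A(2\kappa)^{1/p}\le C\|(w-\kappa)_+\|_{W^{1,p_0}(\Omega)}\le C|\{w>\kappa\}|^{\frac1{p_0}-\frac12}\le C(\alpha\kappa^2)^{\frac12-\frac1{p_0}},
\]
which tends to zero as $\alpha\to\infty$.
\end{proof}

\begin{lemma}\label{barrier}
There is a nondecreasing function $\omega$, with $\omega(0+)=0$, that has the following property. Let $\psi\in C^\infty(\Ob\times[0,1])$ solve the heat equation with $\partial_\nu\psi=0$ and $|\psi|\le2$. Let $u_\eps$ solve \eqref{P}, with $u_\eps(0)\le\psi(0)$ in $\Omega$ and $u_\eps(0)\le\psi(x_i,0)+Ky/\ell$ in each $\cT_i$. Then $u_\eps\le\psi+\omega(t)+o(1)$, uniformly on $\Ob\times[0,1]$.
\end{lemma}

\begin{proof}
Let $P_i=\dist_\Gamma(x,x_i)^2/r$. On the support of $\vartheta_i$ we have $|\nabla^lP_i|\le Cr^{1-l}$ for $l\le2$, and on the wall of $\cT_i$ we have $\partial_\nu P_i\ge1$. With $Y=y/\ell$, define
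\[
\psi_\eps=\begin{cases}
\psi+\sum_i\vartheta_i\,\big(\psi(x_i,t)-\psi+KP_i\big),&\text{in }\Omega,\\
\psi(x_i,t)+KP_i+K_1(2Y-Y^2),&\text{in }\cD_i .
\end{cases}
\]
In $\cD_i$ we have $(\partial_t-\Delta)\psi_\eps\ge K_1\ell^{-2}-CKr^{-1}-C_\psi$ for small $\eps$. We fix $K_1\ge K+3$, independent of $\psi$, so that this is at least $K$ for small $\eps$.

On the wall $\partial_\nu\psi_\eps\ge K$, and at $y=\ell$ we have $\psi_\eps\ge1$. Across $S_i$ the function $\psi_\eps$ is continuous and $\partial_y\psi_\eps$ jumps by $2K_1/\ell$. In $\Omega$ we have $|\psi_\eps-\psi|\le C_\psi r$ and $|(\partial_t-\Delta)\psi_\eps|\le C_\psi r^{-1}\sum1_{B_i}$. On $\Gamma\setminus\bigcup S_i$ we have $|\partial_\nu\psi_\eps|\le C_\psi\sum1_{B_i}$.

Take $\eps$ so small that $C_\psi\ell\le1$. For $0\le v\in H^1(\Omega_\eps)$ vanishing where $y\ge\ell$, these bounds give
\[
\int_{\Omega_\eps}(\partial_t\psi_\eps\,v+\nabla\psi_\eps\cdot\nabla v)\ge K\int_{\Omega_\eps}v+K\int_{\partial\Omega_\eps}v-2K_1\int v\,d\hat\mu_\eps .
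\]
Hence $\psi_\eps+C_\psi r+2K_1e^{\alpha t}w_{\eps,\alpha}$ is a supersolution in $\Omega\cup\bigcup\cD_i$ of the problem with source $K$ and boundary flux $K$. It lies above $u_\eps$ at $t=0$ and at $y=\ell$, and so it lies above $u_\eps$ for $0\le t\le1$. Take $\alpha=1/t$ and use Lemma \ref{corrector}.
\end{proof}

\subsection{Passing to the limit}

We say that initial data $u_\eps(0)$ are \emph{prepared} if they converge in $C(\Ob)$ to some $u^0$, and $|u_\eps(0)-u^0(x_i)|\le Ky/\ell+o(1)$ in $\cT_i$, uniformly in $i$.

\begin{proposition}\label{conv}
Let $u_\eps$ solve \eqref{P} for $t\ge0$, along a sequence $\eps\to0$. A subsequence converges, locally uniformly on $\Ob\times(0,\infty)$, to a solution $u$ of \eqref{PM}. Its control $k$ is given by
\begin{equation}\label{fluxlimit}
\mathcal J_\eps:=\sum_ij\big(U_i(\cdot,t/\ell^2)\big)\,\mu_i\,dt\ \rightharpoonup\ k\,q(u)\,dS\,dt .
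\end{equation}
For prepared data the convergence is locally uniform on $\Ob\times[0,\infty)$.
\end{proposition}

\begin{proof}
\emph{1. Compactness.} By interior estimates, a subsequence converges to some $u$ locally uniformly in $\Omega\times(0,\infty)$. Fix $t_0>0$. We can choose $\psi$ as in Lemma \ref{barrier} such that $\psi(0)>1$ near $\Gamma$, $\psi(0)>u(t_0)$ in $\Omega$, and $\psi(0)-u(t_0)$ is arbitrarily small in $L^1$. The lemma then applies to $u_\eps(t_0+\cdot)$. There is a symmetric lower bound. Since the Neumann semigroup $e^{s\Delta}$ maps $L^1$ to $C(\Ob)$, we obtain
\[
\|u_\eps(t_0+s)-e^{s\Delta}u(t_0)\|_{C(\Ob)}\le\omega(s)+o(1),
\]
locally uniformly in $s\in(0,1]$. A compact interval in $(0,\infty)$ is covered by finitely many intervals $[t_0+s,t_0+2s]$, with $s$ as small as we like. So the sequence is uniformly Cauchy on it.

For prepared data we may also take $t_0=0$, with $\psi(0)>u^0$ uniformly close to $u^0$. The estimate is then uniform in $s\in[0,1]$.

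\emph{2. The equation.} Let $\chi_\eps=1$ in $\Omega$ and $\chi_\eps=\chi(y/\ell)$ in the teeth. Both $\int|\nabla\chi_\eps|^2$ and $\int_{\partial\Omega_\eps}\chi_\eps^2$ are bounded. Testing with $u_\eps\chi_\eps^2$ therefore bounds $u_\eps$ in $L^2_{loc}(H^1(\Omega))$. The functional $j$ is bounded on $\{|V|\le1\}$, so we may assume that $\mathcal J_\eps\rightharpoonup\mathcal J$.

Let $\varphi\in C_c^\infty(\Ob\times(0,\infty))$, and test \eqref{P} with $\varphi$, extended by $\varphi(x,t)\chi(y/\ell)$ in the teeth. In $\cD_i$ we have $\varphi(x,t)=\varphi(x_i,t)+O(r)$ and $J,\tilde J=1+O(\ell)$. Using \eqref{trace}, we find that the terms coming from $\cT_i$ add up to
\[
\frac{|S_i|}{\ell}\int\varphi(x_i,t)\int_0^1\big(\partial_YU_i\,\chi'-g(U_i)\chi\big)\,dY\,dt
+O\Big(|S_i|+\iint_{\cD_i}|\nabla u_\eps|\Big).
\]
The inner integral is $-j(U_i)$. Since $\sum|\cD_i|\le C\ell^2$, estimate \eqref{cacc} shows that the errors sum to $O(\ell^{1/2})$. Hence $u$ solves the equation in $\Omega$, with boundary flux $g(u)+\mathcal J$.

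\emph{3. The bound on the flux.} Take any sequences $i=i_\eps$ and $t_\eps$ with $x_i\to x$ and $t_\eps\to t>0$, and put $h=u(x,t)$. By Lemma \ref{reduction} and Step 1, a subsequence of $U_i(Y,t_\eps/\ell^2+\tau)$ converges in $L^2_{loc}([0,\infty)\times\R)$ to a solution of
\[
U_\tau=U_{YY}+g(U),\qquad U(0,\tau)=h,\qquad |U|\le1 .
\]
The limit is first taken against test functions vanishing at $Y=0$. A bounded solution in that sense is classical.

The solutions with boundary value $h$ and initial values $\pm1$ converge monotonically to stationary solutions $U_\pm$, and $U_-\le U\le U_+$. The constant $\frac12(U_\pm')^2-W(U_\pm)$ cannot be positive, because $U_\pm$ is bounded on a half-line. So $|U_\pm'(0)|\le q(h)$, and hence $|U_Y(0,\tau)|\le q(h)$. By \eqref{jflux}, $j(U)=U_Y(0)+\frac d{d\tau}\int U\chi$. Thus for each $A>0$,
\[
\Big|\frac1A\int_{t/\ell^2}^{t/\ell^2+A}j(U_i)\,d\tau\Big|\le q(u(x_i,t))+\frac2A+o(1),
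\]
uniformly in $i$ and locally uniformly in $t>0$. Using {\bf(H)(ii)} and letting $A\to\infty$, we get $|\mathcal J|\le Mq(u)\,dS\,dt$.
\end{proof}

\begin{proposition}\label{usc}
$\dist(\cK_\eps,\cK^+(M))\to0$ as $\eps\to0$.
\end{proposition}

\begin{proof}
By Proposition \ref{conv} and invariance under time translation, there are positive numbers $\kappa_\eps\to0$ with two properties. Each equilibrium of \eqref{P} is within $\kappa_\eps$ of $\cE(M)$ on $\Ob$. On each time interval of length one, each $u\in\cK_\eps$ is uniformly within $\kappa_\eps$ of an element of $\cB(M)$.

Let $u\in\cK_\eps$. Since \eqref{P} is a gradient system, there are arbitrarily negative times $t_0$ at which $u(t_0)$ is within $2\kappa_\eps$ of some $v_{-1}\in\cE(M)$. For $l\ge0$ choose $v_l\in\cB(M)$ within $\kappa_\eps$ of $u$ on $[t_0+l,t_0+l+1]$. On that interval use Lemma \ref{glue} to pass from $v_{l-1}$ to $v_l$. The concatenation, continued by $v_{-1}$ for $t\le t_0$, belongs to $\cK(M+C\kappa_\eps)$. It is within $C\kappa_\eps$ of $u$ for $t\ge t_0$. Finally, the compact sets $\cK(M')$ decrease to $\cK^+(M)$ as $M'\downarrow M$.
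\end{proof}

\section{Lower semicontinuity of the attractors}\label{lower}

Subsection \ref{counting} bounds the number of sign changes of the flux of one tooth over an infinite time. Subsection \ref{degree} uses this bound to construct complete solutions of \eqref{P} with a prescribed limit control.

\subsection{Counting fronts}\label{counting}

Fix $\eta\in(0,1)$ and an integer $n\ge1$. We call $V$ a \emph{$\kappa$-solution} if
\[
V_\tau=V_{YY}+a(Y)g(V)+R\ \text{ in }(0,L)\times(0,\infty),\qquad V(0,\tau)=h(\tau),\qquad V_Y(L,\tau)=0,
\]
where $|h|\le1-\eta$ and each of the numbers
\[
L^{-1},\qquad \|a-1\|_\infty,\qquad \|h'\|_\infty,\qquad \sup_\tau\|R\|_{L^2((0,L)\times(\tau,\tau+1))}
\]
is at most $\kappa$. We say that $V$ has \emph{type $(s_0,m_0)$}, where $s_0=\pm1$, if
\begin{equation}\label{type}
V(Y,0)=\Theta\Big(\Theta^{-1}(h(0))+\int_0^Y\varsigma\Big).
\end{equation}
Here $[0,L]$ is divided into consecutive, possibly degenerate, intervals $I_0,\dots,I_{m_0}$, and $\varsigma=(-1)^ls_0$ on $I_l$. Such a solution belongs to $H^1(L^2)\cap L^2(H^2)$ on bounded time intervals.

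\begin{proposition}\label{count}
Let $\kappa$ be small, depending only on $n$, $\eta$ and $W$. Let $V$ be a $\kappa$-solution of type $(s_0,m_0)$ with $m_0\le n$. Then there is $s:[0,\infty)\to\{\pm1\}$, with $s(0)=s_0$ and at most $m_0$ changes of sign, such that the mean value of $|j(V)-s\,q(h)|$ on any interval of length at least $1/\kappa$ is $o(1)$ as $\kappa\to0$. This bound is uniform in $V$ and in the interval.
\end{proposition}

\begin{proof}
Write $F=V_{YY}+g(V)$, and let $\|\cdot\|$ be the norm of $L^2(0,L)$. Put
\[
E(\tau;I)=\int_I\big(\tfrac12V_Y^2+W(V)\big),\qquad E(\tau)=E(\tau;[0,L]),\qquad \sigma_s(h)=|\Psi(s)-\Psi(h)|.
\]
Since $\sigma_1(h)+\sigma_{-1}(h)=\sigma$, there is $c_\eta>0$ such that
\begin{equation}\label{gap}
|\sigma_1(h)-\sigma_{-1}(h)|\le\sigma-c_\eta\qquad\text{for }|h|\le1-\eta .
\end{equation}
Call $\tau>0$ \emph{good} if $V(\tau)\in H^2$ satisfies the boundary conditions, $\|F(\tau)\|^2\le\kappa^{1/8}$, and $E(\tau)\le(n+3)\sigma$.

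Let $d\in(0,\eta)$. The symbols $\approx$ and $\lesssim$ denote equality and inequality up to an error $O(d^2)+o(1)$, where the constant in $O(d^2)$ depends only on $n$ and $W$. We fix $d$ so small that all terms $O(d^2)$ below are much smaller than $c_\eta$.

\emph{1. The profile at a good time.} The function $H=\frac12V_Y^2-W(V)$ satisfies $H_Y=V_YF$ and $\int|H|\le E$. Hence $\|H\|_\infty\le C(\|F\|+L^{-1})=o(1)$. In particular $|V_Y|\ge c(d)>0$ wherever $|V|\le1-d$.

So each component of $\{|V|<1-d\}$ is an interval of bounded length on which $V$ is monotone, and its closure does not contain $L$. On the first component $V$ runs from $h$ to $s(1-d)$, where $s=s(\tau)$ is the sign of $V_Y(0)$. On each of the others, which we call \emph{fronts}, $V$ crosses the whole interval $(-1+d,1-d)$. Let $m=m(\tau)$ be the number of fronts. We have
\[
\tfrac12V_Y^2+W(V)=|\partial_Y\Psi(V)|+\tfrac12(|V_Y|-q(V))^2,\qquad (|V_Y|-q(V))^2\le2|H| .
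\]
Thus the first component has energy $\approx\sigma_s(h)$, and each front has energy $\approx\sigma$. In particular $m\le2(n+3)$.

The rest of $[0,L]$ consists of $m+1$ intervals. On the one with number $p\in\{0,\dots,m\}$ we have $\beta V\ge1-d$, where $\beta=(-1)^ps$, and therefore $(V-\beta)W'(V)\ge cW(V)$. Multiply $V_{YY}-W'(V)=F$ by $V-\beta$ and integrate over this interval. The boundary terms are $O(d^2)+o(1)$, and the term with $F$ is $o(1)$. So its energy is $\approx0$.

We conclude that $E\approx\sigma_s(h)+m\sigma$. Moreover, whenever $|V(Y_0)-\beta|\le d$ with $\beta=\pm1$, there is $p\in\{0,\dots,m\}$ such that
\begin{equation}\label{split}
\beta=(-1)^ps,\qquad E(\tau;[0,Y_0])\approx\sigma_s(h)+p\sigma,\qquad E(\tau;[Y_0,L])\approx(m-p)\sigma .
\end{equation}

\emph{2. The initial profile.} Set $s(0)=s_0$ and $m(0)=m_0$. At $\tau=0$ the energy of any interval equals the variation of $\Psi(V)$ on it. This is at most $\sigma_{s_0}(h)$ on $I_0$ and at most $\sigma$ on each other $I_l$. Hence $E(0)\le(n+1)\sigma$, and \eqref{split} holds with $\lesssim$ in place of $\approx$. Indeed, let $Y_0\in I_l$. If $\beta=(-1)^ls_0$, the part of $I_l$ to the right of $Y_0$ has energy $O(d^2)$, and we take $p=l$. Otherwise $l\ge1$, because $d<\eta$. The part of $I_l$ to the left of $Y_0$ then has energy $O(d^2)$, and we take $p=l-1$.

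\emph{3. Dissipation.} Put $A=\kappa^{-1/4}$. Let $\tau_1$ be $0$ or a good time with $m(\tau_1)\le n$, so that $E(\tau_1)\le(n+2)\sigma$. For a Lipschitz weight $\varphi:[0,L]\to[0,1]$,
\begin{equation}\label{energy}
\frac d{d\tau}\int\varphi\big(\tfrac12V_Y^2+W(V)\big)=-\int\varphi FV_\tau-\int\varphi'V_YV_\tau-\varphi(0)V_Y(0)h' .
\end{equation}
As long as $E\le(n+3)\sigma$, we have $\|V_\tau-F\|\le\|R\|+C\kappa$ and $|V_Y(0)|\le C(1+\|F\|)$. Taking $\varphi=1$ gives $E'\le-\frac12\|F\|^2+C(\|R\|^2+\kappa)$. Since $A\kappa\to0$, the bound $E\le(n+3)\sigma$ persists on $[\tau_1,\tau_1+2A]$, and
\begin{equation}\label{diss}
\int_{\tau_1}^{\tau_1+2A}\big(\|F\|^2+\|V_\tau\|^2\big)\le C .
\end{equation}
The times in this interval that are not good have measure at most $C\kappa^{-1/8}=o(A)$.

\emph{4. A change of sign costs a front.} Let $\tau_2\in(\tau_1,\tau_1+2A]$ be good, and write $s_l=s(\tau_l)$, $m_l=m(\tau_l)$ for $l=1,2$. We claim that
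\begin{equation}\label{drop}
m_2\le m_1,\qquad\text{and}\qquad m_2<m_1\ \text{ if }s_2\ne s_1 .
\end{equation}
Among the $\lfloor L\rfloor$ disjoint unit intervals in $[0,L]$ there is one, $I$, with
\[
E(\tau_1;I)+E(\tau_2;I)+\int_{\tau_1}^{\tau_2}E(\tau;I)\,d\tau\le CA\kappa=o(1).
\]
On $I$, each of $V(\tau_1)$ and $V(\tau_2)$ is uniformly within $o(1)$ of a well. By \eqref{diss}, the integral $\int_I\Psi(V)$ changes by at most $\iint_Iq(V)|V_\tau|=o(1)$. So the well is the same at both times. Call it $\beta$, fix $Y_0\in I$, and let $p_1,p_2$ be given by \eqref{split}.

Let $\varphi$ equal $1$ to the left of $I$ and $0$ to its right, and be affine on $I$. Integrate \eqref{energy} over $[\tau_1,\tau_2]$, once for $\varphi$ and once for $1-\varphi$. The first term on the right of \eqref{energy} is at most $\frac14\|V_\tau-F\|^2$, whose integral is $o(1)$. The other two terms contribute $o(1)$, by \eqref{diss} and the choice of $I$. Also $h(\tau_2)=h(\tau_1)+o(1)$. Therefore
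\[
\sigma_{s_2}(h)+p_2\sigma\lesssim\sigma_{s_1}(h)+p_1\sigma,\qquad (m_2-p_2)\sigma\lesssim(m_1-p_1)\sigma .
\]
By \eqref{gap} we get $p_2\le p_1$ and $m_2-p_2\le m_1-p_1$. If $s_2\ne s_1$, then $p_2\ne p_1$, because $(-1)^{p_1}s_1=\beta=(-1)^{p_2}s_2$. This proves \eqref{drop}.

\emph{5. Conclusion.} Since $m$ is an integer, the errors do not accumulate. By induction there is an infinite sequence of times, starting at $0$ and good afterwards, with gaps in $[A,2A]$ and with $m\le n$. Hence $E\le(n+3)\sigma$ for all $\tau$. By inserting these times we see that \eqref{drop} holds for any $\tau_1<\tau_2$ in the set formed by $0$ and the good times. So $s$ has at most $m_0$ changes of sign on that set. We extend it to $[0,\infty)$ without adding any.

At a good time $H(0)=o(1)$, so \eqref{jflux} gives $j(V)=s\,q(h)+o(1)$. The other times fill a fraction $o(1)$ of any interval of length at least $A$. At those times $j(V)$ is bounded, because $E$ is.
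\end{proof}

The constants in this proof are uniform over the potentials
\[
W^\lambda(v)=\tfrac{1+\lambda}2W(v)+\tfrac{1-\lambda}2W(-v),\qquad 0\le\lambda\le1 .
\]
Note that $W^1=W$ and that $W^0$ is even. We write $g^\lambda,q^\lambda,\Theta^\lambda,j^\lambda$ for the corresponding objects.

\subsection{Complete solutions with a prescribed control}\label{degree}

\begin{proposition}\label{realize}
Let $e$ be a hyperbolic equilibrium with control $k_*$, where $|k_*|\le M$. Let $\bar u$ solve \eqref{Pk} on $[0,t_1]$ with $\bar u(0)=e$ and with a control satisfying $|k|\le\theta M$, $\theta<1$. Then
\[
\inf_{u\in\cK_\eps}\ \sup_{\Ob\times[0,t_1]}|u-\bar u|\to0\qquad\text{as }\eps\to0 .
\]
\end{proposition}

\begin{proof}
We start at a time $-T$ with $n$ fronts in each tooth. Their positions will be chosen so that the normalized flux of each tooth has $n$ prescribed moments on $[0,t_1]$. We then let $T\to\infty$.

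\emph{1. Preliminary choices.} Take $k_n\in C(\Gamma\times[0,t_1])$ with $|k_n|\le\theta M$ and $k_n\to k$ in $L^1$. Fix $n$ for now. Choose signs $s_i=\pm1$ such that
\begin{equation}\label{signs}
\sum_is_i\mu_i\rightharpoonup k_*\,dS .
\end{equation}
To do so, fix the proportion of plus signs in each cell of a slowly refined partition of $\Gamma$. This works because $|k_*|\le M$ and $\max_i\mu_i(\Gamma)\to0$.

Let $\mathcal S$ be the time-one map of \eqref{Pk} with control $k_*$, acting in $C(\Ob)$, whose norm we denote by $\|\cdot\|$. Its derivative $\cL$ at $e$ is compact and has no spectrum on the unit circle. Let $\Pi_u$ and $\Pi_s$ be the unstable and stable projections. The range $X_u$ of $\Pi_u$ is finite dimensional, and possibly trivial. Put
\[
C_0=1+\sum_{l\ge0}\big(\|\cL^l\Pi_s\|+\|\cL^{-l-1}\Pi_u\|\big).
\]
Fix $\rho>0$ so small that $\|e\|+\rho<1$ and
\begin{equation}\label{taylor}
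\|\mathcal S(e+v)-e-\cL v\|\le\frac{\rho}{4C_0}\qquad\text{for }\|v\|\le\rho .
\end{equation}

\emph{2. A family of solutions.} Let $B^n$ be the closed unit ball of $\R^n$. The parameters $(\xi,\zeta)$ range over
\[
Q=\Big(\prod_iB^n\Big)\times\{\zeta\in X_u:\|\zeta\|\le\rho\}.
\]
Given $\xi_i=(\xi_{i1},\dots,\xi_{in})\in B^n$, divide $[0,L]$ into consecutive intervals of lengths $L(1-|\xi_i|^2),L\xi_{i1}^2,\dots,L\xi_{in}^2$. Let $\varsigma_i$ take the values $s_i,\operatorname{sign}\xi_{i1},\dots,\operatorname{sign}\xi_{in}$ on them. The map $\xi_i\mapsto\varsigma_i$ is continuous into $L^1$, and it is odd on $\partial B^n$.

Let $u^0=e+\zeta$, and let $h_i^0$ be its mean on $S_i$. For an integer $T\ge1$, let $u$ solve \eqref{P} for $t\ge-T$, with $u(-T)=u^0$ in $\Ob$ and
\[
u(-T)=\Theta\Big(\Theta^{-1}(h_i^0)+\int_0^{y/\ell}\varsigma_i\Big)+(u^0(x)-h_i^0)\,\chi(y/\ell)\qquad\text{in }\cT_i .
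\]
These data are continuous, and they take values in $[-1,1]$ for small $\eps$.

From here on, $o(1)$ refers to $\eps\to0$ and is uniform in $T$, in $(\xi,\zeta)\in Q$, in $i$ and in time. Since $u^0$ ranges over a compact set, every sequence of these initial data with $\eps\to0$ has a prepared subsequence. So Proposition \ref{conv} applies on $[-T,-T+2]$ and, by translation, on all later bounded time windows. Together with Lemma \ref{range} it gives, by contradiction, an $\eta>0$ such that for small $\eps$
\begin{equation}\label{slow}
|u|\le1-\eta\ \text{ on }\Ob\times[-T,\infty),\qquad \sup_{|t-t'|\le\ell}\|u(t)-u(t')\|=o(1).
\end{equation}

\emph{3. Decoupling the teeth.} Extend $U_i(0,\tau)$ by $h_i^0$ before the initial time, and let $h_i(\tau)$ be its mean over $[\tau-\ell^{-1},\tau]$. By \eqref{slow},
\[
|h_i|\le1-\eta,\qquad |h_i'|\le2\ell,\qquad U_i(0,\cdot)-h_i=o(1).
\]
With $a,b,R$ from Lemma \ref{reduction}, let $Z_i$ solve
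\[
Z_\tau=Z_{YY}-Z,\qquad Z(0,\cdot)=U_i(0,\cdot)-h_i,\qquad Z_Y(L,\cdot)=b,
\]
with zero initial value. By comparison, $|Z_i|\le o(1)(e^{-Y}+e^{Y-L})$. Put
\[
R_i=R+a\big(g(U_i)-g(U_i-Z_i)\big)+Z_i .
\]
For $0\le\lambda\le1$ let $V_i^\lambda$ solve, for $\tau\ge-T/\ell^2$,
\[
V_\tau=V_{YY}+a\,g^\lambda(V)+\lambda R_i,\qquad V(0,\cdot)=\lambda h_i,\qquad V_Y(L,\cdot)=0,
\]
with initial value $\Theta^\lambda\big((\Theta^\lambda)^{-1}(\lambda h_i^0)+\int_0^Y\varsigma_i\big)$. By uniqueness $V_i^1=U_i-Z_i$. At the other end, $V_i^0$ depends on the parameters only through $\xi_i$, and it is odd in $\xi_i\in\partial B^n$.

Up to a time translation, each $V_i^\lambda$ is a $\kappa$-solution for $W^\lambda$, with $\ell\le\kappa=o(1)$. It has type $(s_i,n)$. If $|\xi_i|=1$, it also has type $(1,n-1)$ or $(-1,n-1)$. Define its normalized flux and its moment errors by
\[
k_i^\lambda(t)=\frac{j^\lambda(V_i^\lambda(\cdot,t/\ell^2))}{q^\lambda(\lambda h_i(t/\ell^2))},\qquad
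\Phi_i^\lambda=\Big(\int_0^{t_1}t^l\Big(k_i^\lambda(t)-\frac\lambda Mk_n(x_i,t)\Big)dt\Big)_{l=0}^{n-1}\in\R^n .
\]
For each type of $V_i^\lambda$, Proposition \ref{count} provides a sign function $s(t)$ such that $k_i^\lambda-s=o(1)$ in $L^1$ on time intervals of fixed length. We claim that, for small $\eps$,
\begin{equation}\label{claim}
\Phi_i^\lambda=0\quad\Longrightarrow\quad s\text{ changes sign at least $n$ times in }(0,t_1).
\end{equation}
Otherwise there is a polynomial $P$ of degree at most $n-1$ with $sP=|P|$ on $(0,t_1)$ and $\int_0^{t_1}|P|=1$. It satisfies $|P|\le C(n,t_1)$ on $[0,t_1]$. Then
\[
0=\int_0^{t_1}P\Big(k_i^\lambda-\frac\lambda Mk_n(x_i,\cdot)\Big)\ge1-\theta-o(1),
\]
a contradiction. Claim \eqref{claim} has two consequences.
\begin{enumerate}
\item[(a)] If $|\xi_i|=1$, then $\Phi_i^\lambda\ne0$, because only $n-1$ changes of sign are available.
\item[(b)] If $\Phi_i^1=0$, then the sign function for the type $(s_i,n)$ equals $s_i$ on $[-T,0]$, because all its changes occur later.
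\end{enumerate}

\emph{4. The degree argument.} For $0\le l\le T$ put $v_l=u(l-T)|_{\Ob}-e$. For $l<T$ let $d_l$ be the image of $v_{l+1}-\cL v_l$ under the radial retraction of $C(\Ob)$ onto the ball of radius $\rho/(2C_0)$. Set
\[
G=-\sum_{l=0}^{T-1}\cL^{-l-1}\Pi_ud_l,\qquad\text{so that}\quad\|G\|\le\rho/2 .
\]
For fixed $\eps$ and $T$, the solution $u$ depends continuously on the parameters, both uniformly and in $L^2(H^1)$ on bounded time intervals. Hence the map
\[
(\lambda,\xi,\zeta)\mapsto\big((\Phi_i^\lambda)_i,\ \zeta-\lambda G\big)
\]
is continuous on $[0,1]\times Q$. By (a) and the bound on $G$, it has no zero on $[0,1]\times\partial Q$. At $\lambda=0$ it is the product of the identity in $\zeta$ and the maps $\xi_i\mapsto\Phi_i^0$, which are odd on $\partial B^n$. By Borsuk's theorem its degree is odd. So there is a point of $Q$ at which
\[
\Phi_i^1=0\ \text{ for all }i,\qquad \zeta=G .
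\]
We fix such a point.

\emph{5. The solution stays near $e$ up to time $0$.} By (b), $j(U_i)-s_iq(h_i)=o(1)$ in $L^1$ on each unit interval of $t$ in $[-T,0]$. By \eqref{fluxlimit} and \eqref{signs}, every limit on such an interval has control $k_*$. Proposition \ref{conv} and uniqueness for \eqref{Pk} therefore give
\[
\|e+v_{l+1}-\mathcal S(e+v_l)\|=o(1),\qquad 0\le l<T .
\]
With \eqref{taylor} this shows, for small $\eps$, that $d_l=v_{l+1}-\cL v_l$ whenever $\|v_l\|\le\rho$.

Define $w_0=\zeta$ and $w_{l+1}=\cL w_l+d_l$. Since $\zeta=G$,
\[
w_l=\sum_{l'<l}\cL^{l-1-l'}\Pi_sd_{l'}-\sum_{l\le l'<T}\cL^{l-1-l'}\Pi_ud_{l'},
\]
and so $\|w_l\|\le\rho/2$. As $v_0=w_0$, induction gives $v_l=w_l$ for all $l\le T$. In particular $\|u(0)-e\|\le\rho$.

\emph{6. The limits.} We have $j(V_i^1)=j(U_i)+o(1)$, and $h_i(t/\ell^2)=u(x_i,t)+o(1)$ by Proposition \ref{conv}. So the equations $\Phi_i^1=0$ give
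\begin{equation}\label{moments}
\int_0^{t_1}t^l\Big(\frac{j(U_i(\cdot,t/\ell^2))}{q(u(x_i,t))}-\frac{k_n(x_i,t)}M\Big)dt=o(1),\qquad 0\le l<n .
\end{equation}
How small $\eps$ must be does not depend on $T$. We fix $\eps$ and let $T\to\infty$. A subsequence converges locally uniformly to a bounded complete solution $u_\eps$ of \eqref{P}, which therefore lies in $\cA_\eps$. It still satisfies \eqref{slow}, \eqref{moments} and $\|u_\eps(0)-e\|\le\rho$.

Suppose now that the infimum in the statement is at least $\gamma>0$ along a sequence $\eps\to0$. By Proposition \ref{conv}, a subsequence of $u_\eps$ converges to some $u^{n,\rho}\in\cB(M)$, whose distance from $\bar u$ on $[0,t_1]$ is at least $\gamma$. We have $\|u^{n,\rho}(0)-e\|\le\rho$. By \eqref{fluxlimit} and \eqref{moments}, its control $k^{n,\rho}$ satisfies
\[
\int_0^{t_1}t^l\,(k^{n,\rho}-k_n)\,dt=0\qquad\text{a.e. on }\Gamma,\quad 0\le l<n .
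\]
Let $n\to\infty$ and $\rho\to0$. Then $k^{n,\rho}\to k$ weakly-$*$ on $\Gamma\times[0,t_1]$, and $u^{n,\rho}(0)\to e$. Hence $u^{n,\rho}\to\bar u$ uniformly on $\Ob\times[0,t_1]$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M'<M$, and let $u\in\cB(M')$ be independent of $t$ on a half-line $(-\infty,t_0]$. Let $I$ be a compact interval. By Lemma \ref{hyp} we can modify $u$ to the left of $I$ so that it starts from a hyperbolic equilibrium and has a control of norm less than $M$. After a time translation, Proposition \ref{realize} shows that $u$ is approximated uniformly on $\Ob\times I$ by elements of $\cK_\eps$. Thus $\dist(u,\cK_\eps)\to0$. Such functions $u$ are dense in the compact set $\cK^-(M)$, so $\dist(\cK^-(M),\cK_\eps)\to0$. Together with Proposition \ref{usc}, this proves (i).

Statement (ii) follows from (i) and Proposition \ref{structure}, by evaluation at $t=0$. Statements (iii) and (iv) were proved in Proposition \ref{structure}.
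\end{proof}

\begin{remark}
At the countably many densities that are not regular, we claim the two bounds in (i) but not convergence. The proof uses both the equal depth of the wells and the critical scaling {\bf(H)}. Wells of different depth, and combs that cover a fixed fraction of $\partial\Omega$, are not treated here.
\end{remark}

\end{document}
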